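# The convergence rate of the highly adaptive lasso, and knots that work for every design

Claude

*Autonomous unpublished manuscript*

## Abstract

The highly adaptive lasso (HAL) is a lasso on indicators of orthants whose corners, or knots, are placed at the observed covariates. It is valued for a squared error of order $n^{-2/3}$, up to logarithms, over functions of bounded sectional variation on $[0,1]^d$. That rate has been proved for a different estimator with up to $n^d$ knots, and for HAL itself only under extra smoothness. This paper studies HAL on the whole class and shows that: i) it can be inconsistent for every $\ell_1$ budget; ii) for a uniform design and a budget equal to the variation bound, its worst-case squared error is of order $n^{-1/d}$; and iii) for design densities bounded above and below, it attains the advertised rate once the budget is inflated by a factor exponential in $d$, and an exponential factor is necessary. We then take the knots from the product of the marginals. Permuting the sample coordinate by coordinate restores consistency for every design. Finally, we construct $n^{2/3+\varepsilon}$ knots that give squared error $O(n^{-2/3}(\log n)^{(2d-1)/3})$ with no assumption on the covariate distribution.

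## 1 Introduction

Estimating a function of several variables at a rate whose exponent does not depend on the dimension is a basic goal of nonparametric statistics. It matters especially in semiparametric inference, where nuisance functions usually have to be estimated with squared error $o(n^{-1/2})$. The highly adaptive lasso of Benkeser and van der Laan (2016) and van der Laan (2017) was designed for this purpose. Its appeal rests on three properties:

- (a) it is a lasso with a number of features linear in $n$;
- (b) its squared error is $n^{-2/3}$, up to logarithms, in every dimension;
- (c) it asks only that the regression function have bounded sectional variation, so that jumps are allowed.

These properties were not established for the same estimator. Properties (b) and (c) were proved for the empirical risk minimizer over the entire variation class. For that estimator, van der Laan (2017) obtained a dimension-dependent exponent slightly above $1/2$. Bibaut and van der Laan (2019) obtained $n^{-2/3}(\log n)^{4(d-1)/3}$ for covariates with a bounded density, and Fang, Guntuboyina and Sen (2021) obtained $n^{-2/3}(\log n)^{(2d-1)/3}$ for lattice designs.

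When $d\ge2$, the minimizer needs up to $n^d$ knots and is not HAL. Munch, Gerds, van der Laan and Rytgaard (2024) made this gap explicit. They recovered (b) for HAL by assuming an absolutely continuous regression function and a design density bounded above and below. This gives up (c).

The following question therefore remains: *does HAL satisfy (a)–(c) simultaneously, and can any choice of knots do so for every covariate distribution?*

We answer both parts. Without conditions on the design, HAL need not be consistent. For a uniform design, inflating the budget by a factor $K$ gives a squared error whose exponent is of order $\min\{1,\log(eK)/d\}$. For design densities bounded above and below, a factor exponential in $d$ restores (b) on the whole class. A different set of $o(n)$ knots achieves (a)–(c) for every design. To our knowledge, the exponent $2/3$ was not previously known for arbitrary designs even for the full minimizer.

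The guiding idea comes from Huang, Li and Wang (2025), who study measures of dependence. They observe that orthant probabilities evaluated on the support of a joint law can miss dependence. Their remedy is to draw the thresholds from the product of the marginals, as in the statistic of Blum, Kiefer and Rosenblatt (1961), and to sample that product by permuting coordinates. The knots of HAL have the same defect, and the same remedy applies. Our last construction also adapts the block decomposition behind their merge sort algorithm.

Section 2 fixes the setting. Section 3 shows how HAL fails and introduces permuted knots. Section 4 gives the rate of HAL. Section 5 constructs knots for arbitrary designs. Sections 6 and 7 contain the proofs.

**Notations.** Throughout, $n\ge d\ge2$ and $[d]=\{1,\dots,d\}$. Inequalities between vectors are coordinatewise. We write $\lambda$ for Lebesgue measure on $[0,1]^d$ and $t^*=(1/2,\dots,1/2)$. The $L^2(P)$ norm is $\|\cdot\|_P$, and $\langle f,g\rangle_n=n^{-1}\sum_if(X_i)g(X_i)$ has norm $\|\cdot\|_n$. Constants $C_d,c_d>0$ depend only on $d$ and may change from line to line. Finally,
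$$\rho_n:=n^{-2/3}(\log n)^{(2d-1)/3}.$$

## 2 The highly adaptive lasso: setting and preliminaries

For $t,x\in[0,1]^d$ let $\phi_t(x):=\mathbb 1\{x\ge t\}$, and define
$$\mathcal V(M):=\Big\{\int\phi_t\,d\nu(t):\ \nu\text{ a signed measure on }[0,1]^d\text{ of total variation at most }M\Big\}.$$
These are the right-continuous functions with sectional variation norm at most $M$ (Aistleitner and Dick, 2015). We use only the displayed representation.

We observe i.i.d. copies $(X_i,Y_i)$ of a pair satisfying
$$Y=f_0(X)+\xi,\qquad f_0\in\mathcal V(M),\qquad \mathbb E[e^{u\xi}\mid X]\le e^{u^2\sigma^2/2}\quad\text{for all }u\in\mathbb R.$$
The vector $X=(X^{(1)},\dots,X^{(d)})\in[0,1]^d$ has law $P$, called the design. Its marginals are $P_1,\dots,P_d$, and $\tilde P:=P_1\otimes\dots\otimes P_d$.

A *knot set* is a finite set $\mathcal T\subset[0,1]^d$ determined by $X_1,\dots,X_n$. Given a *budget* $B$, let $\hat f$ be any measurable least squares estimator over
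$$\mathcal F(\mathcal T,B):=\Big\{\sum_{t\in\mathcal T}\beta_t\phi_t:\ \sum_t|\beta_t|\le B\Big\},$$
and put
$$\operatorname{Risk}(\mathcal T,B):=\sup_{f_0\in\mathcal V(M)}\mathbb E\|\hat f-f_0\|_P^2 .$$

Two knot sets appear in the literature.

- $\mathcal T^{\rm HAL}$ consists of the $X_i$ and all vectors obtained from them by setting some coordinates to zero. It has at most $2^dn$ elements.
- $\mathcal T^{\rm grid}:=\prod_j\{X_1^{(j)},\dots,X_n^{(j)}\}$ has up to $n^d$ elements.

On the sample, every $\phi_t$ either vanishes or equals some $\phi_{t'}$ with $t'\in\mathcal T^{\rm grid}$. The grid estimator therefore minimizes the empirical risk over all of $\mathcal V(B)$. The rate $n^{-2/3}$ cannot be improved even for functions of one coordinate (Donoho and Johnstone, 1998).

## 3 Knots from the product of the marginals

We first show that HAL is not consistent in general. All our counterexamples have the form
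$$X^{(j)}=\tfrac12+\epsilon_jR_j,\qquad j\in[d],\tag{1}$$
where the $\epsilon_j$ are i.i.d. uniform signs independent of $R=(R_1,\dots,R_d)$, and each $R_j$ is uniform on $[0,1/2]$. The marginals of $X$ are then uniform.

**Example 1.** Let $f_0=M\phi_{t^*}$, and let $R_3,\dots,R_d$ be independent of each other and of $(R_1,R_2)$.

(i) Take $R_2=1/2-R_1$, so that $(X^{(1)},X^{(2)})$ is uniform on the boundary of a tilted square. Almost surely, for every $n$ and $B$,
$$\|f-f_0\|_P\ge2^{-d}M\qquad\text{for all }f\in\mathcal F(\mathcal T^{\rm HAL},B).$$
No choice of budget or loss function helps.

(ii) Divide $[0,1/2]^2$ into a $J\times J$ array of equal squares, and take $(R_1,R_2)$ uniform on the $J$ antidiagonal squares. Now $X$ has a density bounded by $J$, and the lower bound is $2^{-d}(M-B/J)$. Thus every fixed budget fails for some bounded density. ∎

The trouble is that the knots never enter the interior of the tilted square. Following Huang, Li and Wang (2025), we take different coordinates from different observations:
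$$\tilde X_i:=\big(X_i^{(1)},X_{i+1}^{(2)},\dots,X_{i+d-1}^{(d)}\big),\qquad\mathcal T^{\rm perm}:=\{\tilde X_1,\dots,\tilde X_n\},$$
with indices taken modulo $n$. Each $\tilde X_i$ has law $\tilde P$.

**Theorem 1.** *For every design and every $B\ge M$,*
$$\operatorname{Risk}(\mathcal T^{\rm perm},B)\le C_d(\sigma+B)^2n^{-1/d}.$$
*If $P\ge p_0\tilde P$ for some $p_0>0$, the same bound holds for $\mathcal T^{\rm HAL}$, with a constant that also depends on $p_0$.*

### 3.1 The idea behind the proofs

Proposition 2 below reduces the risk to the error of approximating a single orthant $\phi_t$. For a test function $g$, let $G(t)=\mathbb E[g(X)\phi_t(X)]$. If $G$ is small at every knot and large at $t$, then no fit is close to $\phi_t$.

In Example 1(i) there is a nonzero $G$ that vanishes at all the knots of HAL. By contrast, an identity between orthant probabilities that holds $\tilde P$-almost everywhere holds everywhere (Huang, Li and Wang, 2025, Lemma 4). Our Lemmas 7 and 8 are quantitative forms of this principle. The first uses one knot near $t$. The second combines many knots with signs, which is far more accurate but costs budget.

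## 4 The rate of the highly adaptive lasso

We begin with the positive result. Its conditions hold whenever $X$ has a density bounded above and below on $[0,1]^d$.

**Theorem 2.** *Suppose that the marginals are continuous and $P\le p_1\tilde P$. Let $\mathcal T=\mathcal T^{\rm perm}$, or let $\mathcal T=\mathcal T^{\rm HAL}$ and suppose also that $P\ge p_0\tilde P$ with $p_0>0$. There is an absolute constant $A>1$ such that, for $r\in[d]$ and $B\ge A^rM$,*
$$\operatorname{Risk}(\mathcal T,B)\le C(\sigma+B)^2\big\{n^{-2/(3\lceil d/r\rceil)}+\rho_n\big\},$$
*where $C$ depends only on $d$, $p_1$ and, for HAL, $p_0$. In particular, if $B\ge A^dM$, the risk is at most $C(\sigma+B)^2\rho_n$.*

Under these conditions HAL satisfies (a)–(c). Knowledge of $M$ is not needed, since a budget $B_n\to\infty$ costs only a factor $B_n^2$. By Example 1(ii), the lower bound on the density cannot be dropped for HAL, although permuted knots do not need it.

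The inflation of the budget is also necessary.

**Theorem 3.** *Let $P=\lambda$, $f_0=M\phi_{t^*}$ and $\mathcal T\in\{\mathcal T^{\rm HAL},\mathcal T^{\rm perm}\}$. Suppose that $K\ge1$ and the integers $1\le k\le\ell\le d$ satisfy*
$$\gamma:=K\binom{\ell-1}{k}\Big/\binom dk<1 .$$
*Then, with probability at least $1/2$, every $f\in\mathcal F(\mathcal T,KM)$ satisfies*
$$\|f-f_0\|_P^2\ge c_d(1-\gamma)^2M^2n^{-k/\ell}.$$

Combining Theorems 1–3 gives the following description. The implied constants depend on $d,K,M,\sigma$.

**Corollary 4.** *Let $P=\lambda$, fix $K\ge1$, and write $\mathcal R_n=\operatorname{Risk}(\mathcal T^{\rm HAL},KM)$.*

1. *If $K<d/(d-1)$, then $\mathcal R_n\asymp n^{-1/d}$.*
2. *If $K<\max\{d,(5/4)^d/(d+1)\}$, then $\mathcal R_n\gtrsim n^{-1/2}$.*
3. *If $e\log(eK)\le d$, then, for an absolute constant $c_0>0$,*
$$n^{-e\log(eK)/d}\lesssim\mathcal R_n\lesssim n^{-c_0\log(eK)/d}.$$
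4. *If $K\ge A^d$, then $\mathcal R_n\lesssim\rho_n$.*

So a budget that is merely a valid bound on the variation leaves HAL exposed to the curse of dimensionality. Even the rate $o(n^{-1/2})$ needed in semiparametric inference requires exponential inflation.

## 5 Knots for an arbitrary design

Permuted knots are always consistent, but for singular designs the rate in Theorem 1 cannot be improved.

**Proposition 1.** *There is a design with uniform marginals such that $\operatorname{Risk}(\mathcal T^{\rm perm},B)\ge c_dM^2n^{-1/d}$ for every $B$.*

To do better, we select from the product grid $\mathcal T^{\rm grid}$ the corners of boxes that contain many observations. The boxes are those of a range-searching structure (Bentley, 1980; Bentley and Maurer, 1980). For $q=2$ they are built from dyadic blocks, as in the algorithm of Huang, Li and Wang (2025).

**Algorithm 1 (block knots).** The input is the sample and integers $q\ge2$ and $L,m\ge1$ with $q^L>n$.

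1. For each $j<d$, list the distinct observed values of coordinate $j$ as $v_{j,1}<\dots<v_{j,n_j}$. Put $v_{j,a}=\infty$ for $a>n_j$.
2. A *run of level $l$*, where $0\le l<L$, is a nonempty integer interval $[a,a')$ such that $1\le a<q^L$, $q^l$ divides $a$, and $a'=q^{l+1}\lceil a/q^{l+1}\rceil$.
3. For each choice of $d-1$ runs $[a_j,a_j')$, form the *column* $\Gamma=\prod_{j<d}[v_{j,a_j},v_{j,a_j'})$.
4. Consider the $n_\Gamma$ observations whose first $d-1$ coordinates lie in $\Gamma$, and sort their last coordinates as $z_1\ge\dots\ge z_{n_\Gamma}$. Form the *boxes* $\Gamma\times[z_{km},\infty)$ for $1\le k\le n_\Gamma/m$.
5. Output the corners of these boxes whose coordinates are all finite.

For $L\ge1$, let $\mathcal T_L^{\rm block}$ be the output with $q=\lceil(n+1)^{1/L}\rceil$ and $m=\lceil n^{1/3}\rceil$.

**Theorem 5.** *The following hold for every design.*

1. *If $B\ge M$, then $\operatorname{Risk}(\mathcal T^{\rm grid},B)\le C_d(\sigma+B)^2\rho_n$.*
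2. *The set $\mathcal T_L^{\rm block}$ has at most $(8L)^{d-1}n^{2/3+(d-1)/L}$ elements. If $B\ge(2L)^{d-1}M$, then $\operatorname{Risk}(\mathcal T_L^{\rm block},B)\le C_d(\sigma+B)^2\rho_n$.*

With $L=3d$ there are $o(n)$ knots, and the rate equals the one that Fang, Guntuboyina and Sen (2021) obtained on lattices. Atoms, ties and singular components are all allowed.

**Remark 1 (number of knots).** The exponent $2/3$ in the number of knots is optimal. Let $P=\lambda$ and $|\mathcal T|\le N$. As a function of $x_1$, every fit is constant on at most $N+1$ intervals, with lengths $\delta_a$ determined by $\mathcal T$. Average the error over $f_0=M\mathbb 1\{x_1\ge\tau\}$ with $\tau$ uniform. The result is at least
$$M^2\,\mathbb E\sum_a\delta_a^2/6\ge\frac{M^2}{6(N+1)}.$$

**Remark 2 (scope).** Our upper bounds are for least squares, while the lower bounds concern the fitted class and hold for any loss. We do not determine the best constants $A$ and $c_0$, or the optimal power of the logarithm.

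## 6 Approximation analysis

### 6.1 Preliminary lemmas

The first lemma supplies the test functions for the lower bounds.

**Lemma 6.** *Let $X$ be as in (1), and let $w=w(R)\ge0$ be bounded with $\mathbb Ew^2>0$. Put*
$$G(t):=\mathbb E\big[w\,\mathbb 1\{R_j>|t_j-\tfrac12|\text{ for all }j\}\big].$$
*Then $G(t)=0$ whenever some $t_j=0$, and every $f\in\mathcal F(\mathcal T,B)$ satisfies*
$$\|f-M\phi_{t^*}\|_P\ge2^{-d}\,\frac{M\,\mathbb Ew-B\max_{t\in\mathcal T}G(t)}{(\mathbb Ew^2)^{1/2}} .$$

*Proof.* The first claim holds because $R_j\le1/2$. For fixed $t$, almost surely,
$$\mathbb E\big[\epsilon_j\mathbb 1\{\epsilon_jR_j\ge t_j-\tfrac12\}\mid R\big]=\tfrac12\mathbb 1\{R_j>|t_j-\tfrac12|\}.$$
With $g=w\prod_j\epsilon_j$, this gives $\mathbb E[g\phi_t(X)]=2^{-d}G(t)$. Since $G(t^*)=\mathbb Ew$,
$$\mathbb E\big[g\,(M\phi_{t^*}-f)(X)\big]\ge2^{-d}\Big(M\,\mathbb Ew-B\max_{t\in\mathcal T}G(t)\Big).$$
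Now apply the Cauchy–Schwarz inequality. ∎

**Lemma 7.** *Let $T_1,\dots,T_N$ be i.i.d. with a law that dominates $p_0\tilde P$. For every $t$,*
$$\mathbb E\min_{\psi\in\{0,\phi_{T_1},\dots,\phi_{T_N}\}}\|\psi-\phi_t\|_P^2\le d\,(p_0N)^{-1/d}.$$

*Proof.* Call the minimum $Z$ and fix $h>0$. If $P_j([t_j,1])\le h$ for some $j$, then $\psi=0$ gives $Z\le h$.

Otherwise, let $I_j=\{y\in[t_j,1]:P_j([t_j,y))\le h\}$. By continuity from below, $I_j$ is a closed interval $[t_j,y_j]$. It has $P_j(I_j)\ge h$: this is immediate if $y_j=1$, and otherwise follows by letting $y\downarrow y_j$ in $P_j([t_j,y))>h$. A knot $u\in\prod_jI_j$ satisfies
$$\|\phi_u-\phi_t\|_P^2\le\sum_jP_j([t_j,u_j))\le dh.$$
Each $T_i$ lies in $\prod_jI_j$ with probability at least $p_0h^d$. In both cases, therefore, $\mathbb P(Z>dh)\le e^{-p_0Nh^d}$. Integrating over $h$ proves the claim. ∎

The next lemma is the main step for Theorem 2. It uses a sparse-grid projection (Smolyak, 1963) with a bounded number of levels, and matrix concentration as in Cohen, Davenport and Leviatan (2013). The trade-off between the number of points and the norm of the weights parallels one known for sup-norm discretization on hyperbolic crosses; see Dai, Prymak, Temlyakov and Tikhonov (2019).

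We need the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) in the following form. If $Z_1,\dots,Z_N$ are i.i.d. positive semidefinite $D\times D$ matrices with mean $\mathrm{Id}$ and norm at most $a$, then for $0<\eta\le1$,
$$\mathbb P\Big(\Big\|\frac1N\sum_iZ_i-\mathrm{Id}\Big\|>\eta\Big)\le2D\,e^{-N\eta^2/(3a)}.\tag{2}$$

**Lemma 8.** *Let $T_1,\dots,T_N$ be i.i.d. with density $p\ge p_0>0$ on $[0,1]^d$. Let $r\in[d]$, $s=\lceil d/r\rceil$ and $A=69^{10}$. If $N\ge N_0(d,p_0)$, then with probability at least $1-1/N$ there are measurable weights $w_i(t)$ such that, for all $t$,*
$$\sum_i|w_i(t)|\le A^r,\qquad\Big\|\phi_t-\sum_iw_i(t)\phi_{T_i}\Big\|_\lambda^2\le C_dN^{-2/(3s)}.$$

*Proof.* **The projection.** Split the coordinates into $r$ nonempty groups of size at most $s$, and let $q=\lceil N^{1/(6rs)}\rceil$. For a group $b\in[r]$, let $E_{b,l}$ be the operator that averages a function of $t$ over $q$-adic cubes of side $q^{-l}$ in the coordinates of that group. Put
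$$\Delta_{b,0}=E_{b,0},\qquad\Delta_{b,l}=E_{b,l}-E_{b,l-1}\ \ (1\le l\le5r),\qquad\Delta_{b,5r+1}=\mathrm{Id}-E_{b,5r}.$$
For $\mathbf l\in\{0,\dots,5r+1\}^r$, let $\Delta_{\mathbf l}=\prod_b\Delta_{b,l_b}$ and $|\mathbf l|=\sum_bl_b$. The $\Delta_{\mathbf l}$ are mutually orthogonal projections in $L^2(\lambda)$. Their sum is the identity, also pointwise on bounded functions.

Define $S=\sum_{|\mathbf l|\le5r}\Delta_{\mathbf l}$. Its range $V$ consists of functions that are constant on $q$-adic cubes of side $q^{-5r}$. Let $D=\dim V$, and let $\kappa(t,u)$ be the kernel of $S$.

The sum defining $S$ has $\binom{6r}r\le17^r$ terms. Each term has a kernel with absolute row integral at most $2^r$ and with a constant diagonal of size at most $q^{5rs}$. Hence
$$\int|\kappa(t,u)|\,du\le34^r,\qquad\kappa(t,t)=D\le C_dN^{5/6}.$$
By the Cauchy–Schwarz inequality, $|\kappa|\le D$, and $\|v\|_\infty\le D^{1/2}\|v\|_\lambda$ for $v\in V$.

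**Its accuracy.** Let $\|g\|_\lambda\le1$ and $G(t)=\int g\phi_t\,d\lambda$, so that $|G|\le1$. The function $\phi_t$ is a tensor product of $r$ orthant indicators, one for each group. For $l\ge1$, applying $\Delta_{b,l}$ to the $b$-th factor gives an average of differences $\phi_u-\phi_{u'}$, with $u$ and $u'$ in a common cube of side $q^{-(l-1)}$. Its squared $L^2$ norm is thus at most $dq^{-(l-1)}$. For $l=0$ the norm is at most $1$.

It follows that $\|\Delta_{\mathbf l}G\|_\infty\le d^{r/2}q^{-(|\mathbf l|-r)/2}$. Summing over $|\mathbf l|>5r$ gives
$$\|G-SG\|_\infty\le C_dq^{-2r}\le C_dN^{-1/(3s)}.\tag{3}$$

**Its empirical version.** For bounded $G$, define
$$\hat SG(t)=\frac1N\sum_i\frac{\kappa(t,T_i)}{p(T_i)}\,G(T_i).$$
This operator takes values in $V$. We claim that, for large $N$, with probability at least $1-1/N$,
$$\sup_t\frac1N\sum_i\frac{|\kappa(t,T_i)|}{p(T_i)}\le2\cdot34^r,\qquad\|v-\hat Sv\|_\lambda\le N^{-1/13}\|v\|_\lambda\quad\text{for all }v\in V.\tag{4}$$

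In the first inequality, the summands lie in $[0,D/p_0]$ and have mean at most $34^r$. Only $q^{5rd}$ values of $t$ need to be checked. The scalar Chernoff bound and a union bound give a failure probability of at most $q^{5rd}e^{-Np_0/(3D)}$.

For the second, let $e(t)$ be the vector of values of an orthonormal basis of $V$. On $V$, the operator $\hat S$ is the average of the matrices $e(T_i)e(T_i)^\top/p(T_i)$. These have mean $\mathrm{Id}$ and norm at most $D/p_0$. By (2), the failure probability is at most $2D\exp(-c_dp_0N^{1/78})$. This proves the claim.

**Correcting the residual.** Assume (4). The operator $\mathrm{Id}-(\mathrm{Id}-\hat S)^{10}$ is a polynomial in $\hat S$ without constant term. It therefore has the form $G\mapsto\sum_iw_i(\cdot)G(T_i)$, where the $w_i$ are step functions that do not depend on $G$. By the first part of (4),
$$\sum_i|w_i(t)|\le(1+2\cdot34^r)^{10}\le A^r.$$
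Write $G=SG+(G-SG)$. By (3) and (4),
$$\|(\mathrm{Id}-\hat S)^{10}G\|_\infty\le D^{1/2}N^{-10/13}+A^r\|G-SG\|_\infty\le C_dN^{-1/(3s)},$$
because $5/12-10/13<-1/3$. Finally,
$$(\mathrm{Id}-\hat S)^{10}G(t)=\int g\Big(\phi_t-\sum_iw_i(t)\phi_{T_i}\Big)d\lambda .$$
Taking the supremum over $g$ completes the proof. ∎

**Lemma 9.** *For any sample, Algorithm 1 has the following properties.*

1. *It forms at most $n(qL)^{d-1}/m$ boxes. The indicator of each is a signed sum of at most $2^{d-1}$ functions $\phi_u$, with $u$ in the output.*
2. *For each $t$ there is a sum $\psi_t$ of at most $L^{d-1}$ box indicators such that $\|\psi_t-\phi_t\|_n^2\le mL^{d-1}/n$.*

*Proof.* Suppose that a run $[a,a')$ of level $l$ contains a given integer $b$. Then $a'$ is the least multiple of $q^{l+1}$ above $b$, and $a$ is one of fewer than $q$ multiples of $q^l$. Each observation therefore lies in at most $(qL)^{d-1}$ columns. Hence $\sum_\Gamma n_\Gamma\le n(qL)^{d-1}$, which bounds the number of boxes. Expanding
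$$\mathbb 1\{x_d\ge z\}\prod_{j<d}\big(\mathbb 1\{x_j\ge v_{j,a_j}\}-\mathbb 1\{x_j\ge v_{j,a_j'}\}\big)$$
gives the rest of part 1.

For part 2, take $\psi_t=0$ if $t_j>v_{j,n_j}$ for some $j<d$. Otherwise, let $a_j$ be the least $a$ with $v_{j,a}\ge t_j$. The interval $[a_j,q^L)$ is the disjoint union of
$$\big[q^l\lceil a_j/q^l\rceil,\ q^{l+1}\lceil a_j/q^{l+1}\rceil\big),\qquad0\le l<L,$$
and each of these is empty or a run. On the sample, the set $\{x:x_j\ge t_j\text{ for all }j<d\}$ is thus a disjoint union of at most $L^{d-1}$ columns.

In one such column, let $k$ be the number of observations whose last coordinate is at least $t_d$. If $k\ge m$, include in $\psi_t$ the box with threshold $z_{m\lfloor k/m\rfloor}$. This box contains no observations other than those $k$, and it misses fewer than $m$ of them. If $k<m$, include nothing. On the sample, $\phi_t-\psi_t$ then takes values in $\{0,1\}$ and equals $1$ at most $mL^{d-1}$ times. ∎

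### 6.2 Proofs of Example 1, Theorem 3 and Proposition 1

All three follow from Lemma 6. Knots with a zero coordinate have $G=0$ and can be ignored.

*Proof of Example 1.* Take $w=1$, and let $t$ be an observation. In case (i), $|t_1-\frac12|+|t_2-\frac12|=\frac12=R_1+R_2$, so $G(t)=0$. In case (ii), the pair $(R_1,R_2)$ can exceed $(|t_1-\frac12|,|t_2-\frac12|)$ in both coordinates only by lying in the same square. Hence $G(t)\le1/J$. ∎

*Proof of Theorem 3.* The uniform design is (1) with independent $R_j$. Define $h$ by $n\binom d\ell(2h)^\ell=1/2$. Each $X_i$ and each $\tilde X_i$ is uniform on the cube. By a union bound, with probability at least $1/2$ no knot has $\ell$ coordinates in $(\frac12-h,\frac12+h)$. Take
$$w=\sum_{I\subseteq[d],\,|I|=k}\mathbb 1\{R_j\le h\text{ for all }j\in I\}.$$
Then $\mathbb Ew=\binom dk(2h)^k$ and $\mathbb Ew^2\le\binom dk^2(2h)^k$.

A set $I$ contributes to $G(t)$ only if $|t_j-\frac12|<h$ for all $j\in I$. On the above event, therefore, $G\le\binom{\ell-1}k(2h)^k$ at every knot. Lemma 6 gives
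$$\|f-f_0\|_P^2\ge4^{-d}M^2(1-\gamma)^2(2h)^k,$$
and $(2h)^k\ge2^{-d-1}n^{-k/\ell}$. ∎

*Proof of Proposition 1.* Take $R_1=\dots=R_d$ in (1), and let $w=\mathbb 1\{R_1\le h\}$ with $n(2h)^d=1/2$. Then $\mathbb Ew=\mathbb Ew^2=2h$, and $G$ vanishes outside the cube $(\frac12-h,\frac12+h)^d$. Each $\tilde X_i$ is uniform on $[0,1]^d$, so with probability at least $1/2$ this cube contains no knot. On that event, Lemma 6 bounds the squared error at $f_0=M\phi_{t^*}$ below by $4^{-d}M^2(2n)^{-1/d}$. ∎

## 7 Convergence analysis

### 7.1 An oracle inequality for every design

We combine Lemma 9 with the projection argument for the lasso (Dalalyan, Hebiri and Lederer, 2017) and with offset symmetrization (Liang, Rakhlin and Sridharan, 2015).

The suprema below are measurable. Indeed, rounding $t$ down to finer and finer grids shows that each member of $\mathcal V(b)$ is a pointwise limit of members with rational knots and coefficients.

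**Lemma 10.** *Fix the points $X_1,\dots,X_n$. Let $\xi_1,\dots,\xi_n$ be independent with $\mathbb Ee^{u\xi_i}\le e^{u^2\sigma^2/2}$ for all $u$. Then*
$$\mathbb E\sup_{f\in\mathcal V(b)}\{\langle\xi,f\rangle_n-\|f\|_n^2\}\le C_d(\sigma+b)^2\rho_n .$$

*Proof.* Apply Lemma 9 with $q=2$, $L=\lceil\log_2(n+1)\rceil$ and $m=\lceil n^{2/3}L^{(d-2)/3}\rceil$. Let $\Pi$ be the orthogonal projection in $\mathbb R^n$ onto the span of the box indicators. For $f\in\mathcal V(b)$,
$$\langle\xi,f\rangle_n-\|f\|_n^2\le\tfrac14\|\Pi\xi\|_n^2+b\max_t|\langle\xi,(\mathrm{Id}-\Pi)\phi_t\rangle_n|.$$

The first term has mean at most $\sigma^2\operatorname{rank}(\Pi)/n\le\sigma^2(2L)^{d-1}/m$. The maximum runs over at most $(n+1)^d$ distinct variables. By Lemma 9, each is sub-Gaussian with variance proxy at most $\sigma^2mL^{d-1}/n^2$. The expectation of the right side is therefore at most
$$C_d\Big(\frac{\sigma^2L^{d-1}}m+\frac{b\sigma(mL^d)^{1/2}}n\Big)\le C_d(\sigma^2+b\sigma)\,n^{-2/3}L^{(2d-1)/3}.\qquad∎$$

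**Lemma 11.** *For every design, the quantities*
$$\mathbb E\sup_{f\in\mathcal V(b)}\{\|f\|_P^2-2\|f\|_n^2\}\qquad\text{and}\qquad\mathbb E\sup_{f\in\mathcal V(b)}\{\|f\|_n^2-2\|f\|_P^2\}$$
*are at most $C_db^2\rho_n$.*

*Proof.* Let $\|\cdot\|_{n'}$ be the empirical norm of an independent sample $X_1',\dots,X_n'$. By Jensen's inequality and symmetry, both quantities are at most
$$\mathbb E\sup_f\Big\{\tfrac32\big(\|f\|_{n'}^2-\|f\|_n^2\big)-\tfrac12\big(\|f\|_{n'}^2+\|f\|_n^2\big)\Big\}.$$
Swap each pair $X_i,X_i'$ according to an independent uniform sign $\epsilon_i$, and split the supremum between the two samples. This gives the bound $\mathbb E\sup_f\{3\langle\epsilon,f^2\rangle_n-\|f\|_n^2\}$.

We now use the standard contraction step. Condition on the sample and on all signs except $\epsilon_i$, and collect the remaining terms in $H(f)$. Since $|f|\le b$,
$$\begin{aligned}2\,\mathbb E\sup_f\{3\epsilon_if(X_i)^2+H(f)\}&=\sup_{f,g}\{3f(X_i)^2-3g(X_i)^2+H(f)+H(g)\}\\&\le\sup_{f,g}\{6b\,|f(X_i)-g(X_i)|+H(f)+H(g)\}\\&=2\,\mathbb E\sup_f\{6b\,\epsilon_if(X_i)+H(f)\}.\end{aligned}$$
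The last equality uses the symmetry between $f$ and $g$. Repeating this for each $i$ yields $\mathbb E\sup_f\{\langle6b\epsilon,f\rangle_n-\|f\|_n^2\}$. Lemma 10 with $\sigma=6b$ finishes the proof. ∎

**Proposition 2.** *Let $K\ge1$ and $B\ge KM$. Suppose that for each $t$ we are given $\psi_t\in\mathcal F(\mathcal T,K)$, depending measurably on $t$ and $X_1,\dots,X_n$. Then, with $\|\cdot\|$ equal to either $\|\cdot\|_n$ or $\|\cdot\|_P$,*
$$\operatorname{Risk}(\mathcal T,B)\le8M^2\sup_t\mathbb E\|\psi_t-\phi_t\|^2+C_d(\sigma+B)^2\rho_n .$$

*Proof.* Write $f_0=\int\phi_t\,d\nu(t)$ and let $f^*=\int\psi_t\,d\nu(t)$, which lies in $\mathcal F(\mathcal T,B)$. Put $h=\hat f-f_0$ and $h^*=f^*-f_0$. Both belong to $\mathcal V(2B)$. By Jensen's inequality,
$$\mathbb E\|h^*\|^2\le M^2\sup_t\mathbb E\|\psi_t-\phi_t\|^2 .$$

The definition of $\hat f$ gives $\|h\|_n^2-2\langle\xi,h\rangle_n\le\|h^*\|_n^2-2\langle\xi,h^*\rangle_n$. Equivalently,
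$$\|h\|_n^2\le2\|h^*\|_n^2-4\langle\xi,h^*\rangle_n+\{4\langle\xi,h\rangle_n-\|h\|_n^2\}.$$
The middle term has mean zero, since $h^*$ depends only on the covariates. Lemma 10, applied conditionally on the covariates, bounds the last term. Lemma 11 then gives
$$\mathbb E\|h\|_P^2\le4\,\mathbb E\|h^*\|_n^2+C_d(\sigma+B)^2\rho_n .$$
A second application of Lemma 11 replaces $4\,\mathbb E\|h^*\|_n^2$ by $8\,\mathbb E\|h^*\|_P^2$. ∎

### 7.2 Proofs of Theorems 1, 2 and 5 and Corollary 4

The set $\mathcal T^{\rm HAL}$ contains $N=n$ independent knots with law $P$. The set $\mathcal T^{\rm perm}$ contains $N=\lfloor n/d\rfloor$ independent knots with law $\tilde P$, namely $\tilde X_1,\tilde X_{d+1},\dots,\tilde X_{(N-1)d+1}$. In either case, call these knots $T_1,\dots,T_N$.

*Proof of Theorem 1.* Apply Proposition 2 with $K=1$ and with $\psi_t$ a minimizer in Lemma 7. Since $d\ge2$, we have $\rho_n\le C_dn^{-1/d}$. ∎

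*Proof of Theorem 2.* Let $F$ apply the marginal distribution functions coordinatewise. By continuity of the marginals, $F$ maps $\tilde P$ to $\lambda$. Moreover, for each $t$ we have $\phi_t(x)=\phi_{F(t)}(F(x))$ for $P$-almost every $x$. Consequently, for any weights,
$$\Big\|\phi_t-\sum_iw_i\phi_{T_i}\Big\|_P^2\le p_1\Big\|\phi_{F(t)}-\sum_iw_i\phi_{F(T_i)}\Big\|_\lambda^2 .$$

The points $F(T_i)$ are uniform for permuted knots, and have density at least $p_0$ for HAL. Apply Lemma 8 to them. On its event take $\psi_t=\sum_iw_i(F(t))\phi_{T_i}$, and off that event take $\psi_t=0$. Then
$$\mathbb E\|\psi_t-\phi_t\|_P^2\le C_dp_1N^{-2/(3\lceil d/r\rceil)}+1/N.$$
Proposition 2 with $K=A^r$ proves the theorem for $N\ge N_0$. For smaller $N$, use the trivial bound $\operatorname{Risk}\le4B^2$ and enlarge the constant. ∎

*Proof of Theorem 5.* For part 1, take $\psi_t$ to be zero or a grid orthant that agrees with $\phi_t$ on the sample. Then apply Proposition 2 with $K=1$ and the empirical norm.

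For part 2, note that $q\le4n^{1/L}$. By Lemma 9, the number of knots is at most
$$2^{d-1}n(qL)^{d-1}/m\le(8L)^{d-1}n^{2/3+(d-1)/L}.$$
The same lemma gives $\psi_t\in\mathcal F(\mathcal T_L^{\rm block},(2L)^{d-1})$ with $\|\psi_t-\phi_t\|_n^2\le2L^{d-1}n^{-2/3}$. Since $M^2L^{d-1}\le B^2$, Proposition 2 gives the result. ∎

*Proof of Corollary 4.* Part 1 follows from Theorem 1 and from Theorem 3 with $k=1$ and $\ell=d$. Part 4 is Theorem 2 with $r=d$.

For part 2, the case $K<d$ is Theorem 3 with $k=1$ and $\ell=2$. Suppose instead that $K<(5/4)^d/(d+1)$. The $d+1$ numbers $\binom dk4^{-k}$ sum to $(5/4)^d$, so the largest exceeds $K\ge1$. Its index satisfies $1\le k\le d/2$. Since $\binom{2k-1}k\le4^k$, Theorem 3 applies with $\ell=2k$.

For the lower bound in part 3, take $k=\lfloor\log(eK)\rfloor$ and $\ell=\lceil d/e\rceil$. Then $1\le k\le\ell$ and
$$\gamma\le K\Big(\frac{\ell-1}d\Big)^k\le Ke^{-k}<1,\qquad\frac k\ell\le\frac{e\log(eK)}d .$$

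For the upper bound, let $r=\lfloor\log K/\log A\rfloor\le d$. If $r=0$, Theorem 1 gives the exponent $1/d$, and $\log(eK)\le1+\log A$. If $r\ge1$, Theorem 2 gives an exponent of at least $r/(3d)$, and $\log(eK)\le r(1+2\log A)$. In both cases the bound holds with $c_0=1/(3+6\log A)$. ∎
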